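\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\da}{\downarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Cov}{Cov}

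\begin{document}

\title{Mean density of Boolean models with self-similar typical grain:\\
Lapidus' conjecture for almost every linear image}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mean density of a Boolean model with a self-similar grain of
dimension $D<d$ is the limit of the probabilities of hitting balls of
radius $r$, divided by a multiple of $r^{d-D}$, exactly when the grain
is Minkowski measurable. Under the open set condition nonlattice
self-similar sets are Minkowski measurable, and Lapidus conjectured
that lattice ones are not. We prove, in every dimension, that almost
no linear image of a lattice self-similar set is Minkowski measurable,
provided that the set contains no segment and its rotation group is
finite. In particular the conjecture holds for almost every strongly
separated system of homotheties. In the plane we treat all lattice
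self-similar sets of noninteger dimension, the linear maps being taken
near the identity if the rotation group is infinite. The proof rests on
an identity between the determinantal derivatives of the Wills
functional with respect to the metric and a Monge--Amp\`ere measure.
\end{abstract}

AMS Classification 2020: 28A80; 28A75; 60D05; 52A39

\section{Introduction}

A random closed set $\Theta\subset\R^d$ of Hausdorff dimension $D<d$
induces the measure $\E[\h^D(\Theta\cap\cdot\,)]$. Its Lebesgue density
$\lambda_\Theta$, when it exists, is the \emph{mean density} of
$\Theta$. In applications it is much easier to decide whether $\Theta$
hits a small ball than to evaluate a Hausdorff measure, and so one
would like to know when
\begin{equation}\label{formula}
\lambda_\Theta(x)=\lim_{r\da0}\frac{\pr(x\in\Theta_{\oplus r})}{b\,r^{d-D}}
\end{equation}
for a constant $b$, where $\Theta_{\oplus r}$ is the closed
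$r$-neighborhood of $\Theta$. For rectifiable sets this question was
raised by Ambrosio, Capasso and Villa \cite{ACV}. Villa proved
\eqref{formula} for inhomogeneous Boolean models \cite{V07}, deriving
from it a consistent estimator of $\lambda_\Theta$, and later for more
general germ-grain models \cite{V14}. The geometric input of her proof
is that the typical grain has a Minkowski content.

The basic examples of nonrectifiable grains are the self-similar sets
with the open set condition. For them \eqref{formula} is equivalent to
the Minkowski measurability of the grain (Proposition~\ref{prop bool}),
and we meet a long-standing problem. A self-similar system is
\emph{lattice} if all its contraction ratios are integer powers of one
number. Lapidus \cite[Conjecture~3]{L} conjectured that, for
$d-1<D<d$, the attractor is Minkowski measurable if and only if the
system is nonlattice; see \cite{G,KPW} for the extension of the
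conjecture to all noninteger $D$. Gatzouras \cite{G} proved that
nonlattice sets are measurable, after \cite{L,F} for $d=1$. On the line
the converse was completed by Kombrink and Winter \cite{KW}. For
$d\geq2$ the converse has been published under the assumption that the
parallel volume inside a generator is a polynomial \cite{DKORU,LPW} or
a piecewise polynomial \cite{KPW}, and for particular families of
planar dusts \cite{FL1,FL2}. These results depend on explicit knowledge
of the parallel volume. In general this function has infinitely many
singularities, which may cancel each other.

Our aim is to prove a generic form of the conjecture which needs no
such knowledge. The main result, Theorem~\ref{main}, says that if $F$
is lattice, contains no segment and has a finite rotation group, then
$AF$ is not Minkowski measurable for all matrices $A$ outside a closed
null set. For $d=1$ this is the theorem of \cite{KW}. For every $d$ it
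implies the conjecture, in its original Euclidean form, for almost all
strongly separated systems of homotheties (Corollary~\ref{cor homot}).
The theorem also applies to every planar lattice set of noninteger
dimension, with $A$ near the identity if the rotation group is
infinite. It does not decide the conjecture for an individual set in
dimension $d\ge2$.

The idea is to differentiate with respect to the Euclidean structure,
and not only with respect to the radius. The minors of the matrix of
these derivatives turn the parallel volume into a \emph{positive}
measure, which has an atom at every vertex of the Voronoi diagram of
the set. Positive atoms cannot cancel, and in the lattice case they
occur with positive frequency at the same radius.

Section~\ref{sec prelim} collects notation and known results. In
Section~\ref{sec MA} we show that a compact set which is Minkowski
measurable for a non-negligible set of metrics also has a Minkowski
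content relative to the measure just mentioned (Theorem~\ref{teo MA}).
Section~\ref{sec main} contains the main result, its corollaries and
some examples. In Section~\ref{sec bool} we return to Boolean models
and to the estimation of their mean density.

\section{Notation and preliminaries}\label{sec prelim}

The Hausdorff measure $\h^d$ is normalized to be Lebesgue measure. A
compact set $X\subset\R^d$ is \emph{Minkowski measurable} (of dimension
$D$) if $\mathcal M^D(X):=\lim_{r\da0}r^{D-d}\h^d(X_{\oplus r})$ exists
in $(0,\infty)$.

Let $S_ix=r_iR_ix+t_i$, $i=1,\dots,m$, with $m\geq2$, $0<r_i<1$ and
$R_i$ orthogonal, and let $F=\bigcup_iS_iF$ be the attractor. The
\emph{rotation group} $G$ is the group generated by the $R_i$, and $D$
is defined by $\sum_ir_i^D=1$. For a word $w=i_1\dots i_n$ we write
$S_w=S_{i_1}\circ\dots\circ S_{i_n}$, and $r_w$ for its ratio. For
$0<s<1$ let $\mathcal W(s)$ be the set of words with $r_w\leq s$ whose
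proper prefixes have ratio larger than $s$. Then
$\sum_{w\in\mathcal W(s)}r_w^D=1$.

\begin{definition}
The system satisfies the \emph{open set condition} (OSC) if there is a
nonempty open set $O$, called \emph{feasible}, such that the $S_iO$ are
disjoint subsets of $O$. The set $O$ is \emph{strong} if it meets $F$.
The system is \emph{lattice} if all the $r_i$ are integer powers of
some $\rho\in(0,1)$.
\end{definition}

We use the following facts from \cite{Hu,S}. The OSC is equivalent to
$0<\h^D(F)<\infty$, and to the existence of a strong feasible set.
Under the OSC, distinct sets $S_wF$ with words of equal length overlap
in $\h^D$-null sets; a ball of radius $s$ meets a bounded number of the
sets $S_wF$, $w\in\mathcal W(s)$; and $F$ has interior points if $D=d$.
Every feasible set satisfies $F\subset\overline O$, whence
\begin{equation}\label{local}
F\cap S_wO=S_w(F\cap O)\qquad\text{for every word }w .
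\end{equation}
Distinct words with the same ratio are not prefixes of each other, so
they give disjoint sets $S_wO$.

\begin{theorem}[\cite{G}; see also {\cite[Theorem 3.1]{KPW}}]\label{teo G}
Assume the OSC and $D<d$. Then $v(r):=r^{D-d}\h^d(F_{\oplus r})$ is
bounded away from $0$ and $\infty$ on $(0,1]$. In the nonlattice case
$v(r)$ converges as $r\da0$. In the lattice case it is asymptotically
periodic in $\log r$, so that $v(r_ir)/v(r)\to1$ for every $i$.
\end{theorem}

Let $\cQ$ be the open cone of positive definite symmetric $d\times d$
matrices, with its Lebesgue measure, and $|x|_Q^2:=\langle Qx,x\rangle$.
Given a nonempty closed set $X$, we write $d_Q(x)$ for the $Q$-distance
from $x$ to $X$, and $\Pi_Q(x)$ for the set of nearest points. This set
is compact and depends upper semicontinuously on $(x,Q)$. We call $x$ a
\emph{$Q$-vertex} of $X$ if $\Pi_Q(x)$ affinely spans $\R^d$.

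Suppose that $X$ is compact and that, for some $0\le D<d$,
\begin{equation}\label{upper}
\sup_{0<r\leq1}r^{D-d}\h^d(X_{\oplus r})<\infty .
\end{equation}
We set
$$
\cZ(X):=\Big\{Q\in\cQ:\ \lim_{r\da0}r^{D-d}\h^d(\{d_Q\leq r\})\text{ exists}\Big\}.
$$
These limits are anisotropic Minkowski contents (cf.\ \cite{KR,Fr})
whose structuring element is an ellipsoid. If $Q=A^TA$, then
$\h^d((AX)_{\oplus r})=|\det A|\,\h^d(\{d_Q\leq r\})$. Nearby norms are
equivalent with constants close to $1$, so the upper and lower limits
are continuous in $Q$, and $\cZ(X)$ is closed in $\cQ$. We denote by
$\cZ^*(X)$ the set of those $Q$ all of whose neighborhoods meet
$\cZ(X)$ in positive measure. The set $\cZ(X)\setminus\cZ^*(X)$ is
null.

Finally, let $\nu$ be a Radon measure of polynomial growth. By
Karamata's Tauberian theorem \cite[XIII.5]{Fe}, one of the quantities
\begin{equation}\label{karamata}
s^{D-d}\nu(\{d_Q\leq s\}),\qquad s^{D-d}\int e^{-d_Q^2/(2s^2)}\,\dd\nu
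\end{equation}
has a finite limit as $s\da0$ if and only if the other has.

\section{The Minkowski content relative to a Monge--Amp\`ere measure}\label{sec MA}

For a nonempty compact set $X$ and $Q\in\cQ$, the function
$|x|_Q^2-d_Q(x)^2/2$ is convex, with subdifferential
$Q(x+\conv\Pi_Q(x))$. Its Monge--Amp\`ere measure, divided by $\det Q$,
is
$$
\mu_Q(B):=\h^d\big(\{x+y:\ x\in B,\ y\in\conv\Pi_Q(x)\}\big).
$$
This is a Radon measure of polynomial growth, and its atoms are the
$Q$-vertices of $X$. For finite $X$ it records the volumes of the sums
of dual Voronoi and Delaunay faces, which form the mixed complex of
Edelsbrunner \cite{E}.

\begin{theorem}\label{teo MA}
Let $X\subset\R^d$ be a nonempty compact set satisfying \eqref{upper}.
Then for every $Q\in\cZ^*(X)$ the limit
$$
\lim_{r\da0}\frac{\mu_Q(\{d_Q\leq r\})}{r^{d-D}}
$$
exists and is finite.
\end{theorem}

The proof uses the functional
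$$
W_X(Q):=\sqrt{\det Q}\int_{\R^d}e^{-d_Q(x)^2/2}\,\dd x .
$$
Up to normalization it is the Wills functional of $Q^{1/2}X$ in
Hadwiger's integral form; see \cite{Vi}. Let $\partial_{ij}$ be the
derivative with respect to $Q$ in the direction
$e_i\otimes e_j+e_j\otimes e_i$. For $I,J\subset\{1,\dots,d\}$ of the
same cardinality, $[M]_{I,J}$ denotes the corresponding minor of a
matrix $M$, the empty minor being $1$. In particular
$[\partial]_{I,J}:=\det(\partial_{ij})_{i\in I,j\in J}$ is a
differential operator with constant coefficients. (For the full index
sets it is the symmetric version of Cayley's operator.) Put
$$
\cL:=\sum_{k=0}^d\frac1{k!}\sum_{\card I=\card J=k}[Q]_{I,J}\,[\partial]_{I,J}.
$$

\begin{lemma}\label{lemma wills}
Let $\mathcal K\subset\cQ$ be a closed ball. There is a constant
$C=C(d,\mathcal K)$ such that, for every nonempty compact set $X$, all
the distributional derivatives $[\partial]_{I,J}W_X$ are bounded and
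Lipschitz on $\mathcal K$, with constants at most
$C\,\h^d(X_{\oplus1})$. Moreover
\begin{equation}\label{identity}
\cL W_X(Q)=\sqrt{\det Q}\int e^{-d_Q^2/2}\,\dd\mu_Q\qquad\text{for all }Q\in\cQ .
\end{equation}
\end{lemma}

For minors of order one, Step 1 below is the computation with a
smoothed maximum which is familiar from Gaussian comparison
inequalities \cite{C}.

\begin{proof}
\emph{Step 1: a smoothed identity.} Let $X$ be finite, and let
$0<\eps<1$ satisfy $\eps\log\card X\leq1$. For $\xi=Qx$ and $a\in X$
put
$$
z_a:=\langle\xi,a\rangle-\tfrac12|a|_Q^2,\qquad
\Psi:=\Big(\sum_ae^{z_a/\eps}\Big)^{\eps},\qquad
\pi_a:=\frac{e^{z_a/\eps}}{\sum_be^{z_b/\eps}},
$$
$$
u:=\tfrac12|x|_Q^2-\log\Psi=-\eps\log\sum_ae^{-|x-a|_Q^2/(2\eps)} .
$$
With $\gamma_Q(\xi):=(\det Q)^{-1/2}e^{-\langle Q^{-1}\xi,\xi\rangle/2}$
we have
$$
W^\eps(Q):=\sqrt{\det Q}\int e^{-u}\,\dd x=\int\gamma_Q\Psi\,\dd\xi .
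$$
The Gaussian kernel satisfies
$\partial_{ij}\gamma_Q=\partial_{\xi_i}\partial_{\xi_j}\gamma_Q$.
Integrating by parts, we see that applying $\partial_{ij}$ to the last
integral amounts to applying
$L_{ij}:=\partial_{ij}+\partial_{\xi_i}\partial_{\xi_j}$ to $\Psi$,
regarded as a function of $(\xi,Q)$. Iterating, we get
$[\partial]_{I,J}W^\eps=\int\gamma_Q\,[L]_{I,J}\Psi\,\dd\xi$.

Let $p=(p_a)_{a\in X}$ be elements of a commutative algebra with
$\sum_ap_a=1$, and set
$\Cov(p)_{ij}:=\sum_ap_aa_ia_j-(\sum_ap_aa_i)(\sum_ap_aa_j)$. The minor
$[\Cov(p)]_{I,J}$, of order $k$, equals the determinant of
$\sum_ap_a(1,a_I)^T(1,a_J)$, where $a_I=(a_i)_{i\in I}$. By the
Cauchy--Binet formula,
\begin{equation}\label{CB}
[\Cov(p)]_{I,J}=\sum_{Y\subset X,\ \card Y=k+1}\Delta_I(Y)\Delta_J(Y)\prod_{a\in Y}p_a,
\end{equation}
where $\Delta_I(Y)$ is the determinant with rows $(1,a_I)$, $a\in Y$.
The essential point is that no $p_a$ is repeated in these products.

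Write $\partial_a=\partial/\partial z_a$. On functions of $(z_a)$ we
have $\partial_{\xi_i}=\sum_aa_i\partial_a$ and
$\partial_{ij}=-\sum_aa_ia_j\partial_a$. The operator
$\sum_a\partial_a$ acts as the identity on $\Psi$ and on all its
derivatives. On these functions, therefore, $L=-\Cov((\partial_a)_a)$.
For $k+1$ distinct points one computes
$$
\Big(\prod_{a\in Y}\partial_a\Big)\Psi=\prod_{j=1}^k\Big(1-\frac j\eps\Big)\,\Psi\prod_{a\in Y}\pi_a .
$$
We use \eqref{CB} with $p_a=\partial_a$ and then with $p_a=\pi_a$. In
terms of the positive semidefinite matrix $K:=\Cov(\pi)/\eps$, the
result is
\begin{equation}\label{smooth}
[\partial]_{I,J}W^\eps(Q)=\prod_{j=1}^k(j-\eps)\,\sqrt{\det Q}\int e^{-u}[K]_{I,J}\,\dd x .
\end{equation}

\emph{Step 2: estimates.} Now regard $u$ as a function of $(x,Q)$ with
$Q\in\mathcal K$. Let $\dot u$ be its derivative with respect to $Q$ in
a unit direction, and let $\delta(x):=\dist(x,X)$. We have
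$d_Q^2/2-1\leq u\leq d_Q^2/2$ and
$$
\tfrac12\sum_a\pi_a|x-a|_Q^2=u-\eps\sum_a\pi_a\log\pi_a\leq\tfrac12d_Q^2+1 .
$$
Hence $|\nabla u|^2+|\dot u|\leq C(1+\delta^2)$.

Since $\nabla^2u=Q-QKQ$, the minors of $K$ are linear combinations of
the minors of $\nabla^2u$, and conversely, with coefficients that are
smooth in $Q$. As $K$ is positive semidefinite, all these minors are
bounded in absolute value by $C\cJ$, where
\begin{equation}\label{jac}
\cJ:=\det(\Id+KQ)=\sum_{I,J}[Q]_{I,J}[K]_{I,J}.
\end{equation}
The function $\cJ$ is the Jacobian of
$x\mapsto Q^{-1}\nabla(|x|_Q^2-u)=2x-Q^{-1}\nabla u$. This map is
injective by strict convexity, and it sends a unit cube at distance $t$
from $X$ into a ball of radius $C(1+t)$. At most
$C(1+t)^d\h^d(X_{\oplus1})$ cubes of the unit grid are within distance
$t$ of $X$. Summing over the cubes, we obtain
\begin{equation}\label{tail}
\int_{\{\delta\geq t\}}(1+\delta)^4e^{-u}\cJ\,\dd x\leq Ce^{-t}\,\h^d(X_{\oplus1})\qquad(t\geq0).
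\end{equation}
This bounds \eqref{smooth}.

To bound the derivative of \eqref{smooth}, let $M=[\nabla^2u]_{I,J}$
have order $k$ and cofactors $M^{ij}$. The cofactors are divergence
free in each index, and $\sum M^{ij}u_{x_ix_j}=kM$. Two integrations by
parts give
\begin{align*}
\Big(\int e^{-u}M\,\dd x\Big)^{\textstyle\cdot}
&=\int e^{-u}\Big(\sum M^{ij}\dot u_{x_ix_j}-\dot uM\Big)\dd x\\
&=\int\dot u\,e^{-u}\Big(\sum M^{ij}u_{x_i}u_{x_j}-(k+1)M\Big)\dd x .
\end{align*}
The $M^{ij}$ are minors too, so by \eqref{tail} this is at most
$C\h^d(X_{\oplus1})$ in absolute value.

\emph{Step 3: passage to the limit.} Let $X$ be compact. Choose finite
sets $X_l\subset X$ converging to $X$ in the Hausdorff metric, and
$\eps_l\to0$ with $\eps_l\log\card X_l\to0$. Then $u_l\to d_Q^2/2$ and
$W^{\eps_l}\to W_X$ locally uniformly. By Step 2 and the
Arzel\`a--Ascoli theorem, the functions $[\partial]_{I,J}W^{\eps_l}$
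converge locally uniformly to $[\partial]_{I,J}W_X$, which inherits the
bounds.

Monge--Amp\`ere measures are weakly continuous under locally uniform
convergence of convex functions \cite[Chapter 1]{Gu}. Hence
$\cJ_l\,\dd x\to\mu_Q$ weakly. Formula \eqref{identity} now follows
from \eqref{smooth}, \eqref{jac} and the tail estimate \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo MA}]
For $0<s\leq1$ put $h_s:=s^DW_{X/s}$. By scaling and \eqref{identity},
$$
h_s(Q)=\frac{\sqrt{\det Q}}{s^{d-D}}\int e^{-d_Q^2/(2s^2)}\dd x,\qquad
\cL h_s(Q)=\frac{\sqrt{\det Q}}{s^{d-D}}\int e^{-d_Q^2/(2s^2)}\dd\mu_Q ,
$$
where $d_Q$ and $\mu_Q$ refer to $X$. By \eqref{upper}, the numbers
$s^D\h^d((X/s)_{\oplus1})$ are bounded. So, by
Lemma~\ref{lemma wills}, every sequence $s\to0$ has a subsequence along
which all the $[\partial]_{I,J}h_s$ converge locally uniformly. The
limits are locally Lipschitz, and they are the corresponding
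derivatives of the limit of $h_s$.

Let $g$ be the difference of two such limits of $h_s$. By
\eqref{karamata}, $g=0$ on $\cZ(X)$. The gradient of a locally
Lipschitz function vanishes almost everywhere on its zero set.
Expanding the determinant along a row, we write $[\partial]_{I,J}g$ as
a signed sum of first derivatives of the functions
$[\partial]_{I',J'}g$ of the previous order. By induction on the order,
all the $[\partial]_{I,J}g$ vanish almost everywhere on $\cZ(X)$. The
continuous function $\cL g$ therefore vanishes at every point of
$\cZ^*(X)$.

This shows that $\cL h_s(Q)$ converges as $s\da0$ for every
$Q\in\cZ^*(X)$. We conclude by \eqref{karamata} with $\nu=\mu_Q$.
\end{proof}

\begin{remark}\label{rem ambient}
Suppose that $X$ lies in a linear subspace $V$ of dimension $p>D$. By
Fubini's theorem, $W_X(Q)$ is $(2\pi)^{(d-p)/2}$ times the same
functional computed in $V$ for the restricted form $Q|_V$. By
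\eqref{karamata}, $Q\in\cZ(X)$ if and only if $Q|_V$ belongs to the
analogous set defined in $V$. If the latter set is null, so is
$\cZ(X)$.
\end{remark}

\section{Minkowski content of lattice self-similar grains}\label{sec main}

{\bf Assumptions.} In this section $F\subset\R^d$ is the attractor of a
lattice system satisfying the OSC, and $D<d$. We consider the following
conditions.
\begin{itemize}
\item[\bf(A1)] $F$ contains no nondegenerate segment.
\item[\bf(A2)] $d=2$ and $D\neq1$.
\item[\bf(A3)] Some feasible set contains a bounded component of
$\R^d\setminus F$ whose boundary is a finite union of convex polytopes.
\item[\bf(A4)] Some feasible set contains an open Euclidean ball which
misses $F$ and has $d+1$ affinely independent points of $F$ on its
boundary.
\end{itemize}

\begin{theorem}[Main result]\label{main}
The set
$$
\mathcal E(F):=\{A\in GL_d(\R):\ AF\text{ is Minkowski measurable}\}
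$$
is closed in $GL_d(\R)$.
\begin{itemize}
\item[i)] If $G$ is finite and one of {\rm(A1)}, {\rm(A2)}, {\rm(A3)}
holds, then $\mathcal E(F)$ has Lebesgue measure zero.
\item[ii)] If $G$ is arbitrary and one of {\rm(A2)}, {\rm(A3)},
{\rm(A4)} holds, then $\mathcal E(F)$ has Lebesgue measure zero in a
neighborhood of the identity.
\end{itemize}
\end{theorem}

Some comments on the hypotheses may be useful.
\begin{itemize}
\item Condition (A1) holds for all totally disconnected sets. It
therefore holds whenever $D<1$, and for every $D$ under \emph{strong
separation}, that is, when the sets $S_iF$ are disjoint.
\item For $d=1$ condition (A1) is automatic, $G$ is finite and all
invertible linear maps are similarities. Thus i) contains the theorem
of \cite{KW}.
\item Condition (A2) only excludes integer dimension. Some such
restriction is necessary, since all the images of a segment are
Minkowski measurable.
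\item The hole in (A3) need not be convex, and its inner parallel
volume need not be piecewise polynomial.
\end{itemize}

Whenever the system and a form $Q$ are considered together, we assume
that \emph{$Q=\Id$ or $G$ is finite}. Unless stated otherwise, $d_Q$,
$\Pi_Q$ and $\mu_Q$ refer to $F$. Call a word $w$ \emph{adapted} if
$S_w$ is a homothety with positive ratio when $G$ is finite, and call
every word adapted otherwise. An adapted word multiplies $Q$-distances
by $r_w$. Every word has an adapted power, and it can also be made
adapted by appending a word from a fixed finite list.

Append such words to the elements of $\mathcal W(\rho^n)$, of which
there are at least $\rho^{-nD}$. We obtain distinct words with ratios
in $\{\rho^n,\dots,\rho^{n+n_0}\}$, where $n_0$ is fixed. Hence there
are $c>0$ and a sequence $s_n\to0$ such that
\begin{equation}\label{count}
\card\{w\text{ adapted}:\ r_w=s_n\}\geq c\,s_n^{-D}.
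\end{equation}
This is our only use of the lattice property.

Given a feasible set $O$, let $U_Q\subset O$ be the set of points
$x\notin F$ such that the open $Q$-ball with center $x$ and radius
$d_Q(x)$ lies in $O$. By \eqref{local}, for $x\in U_Q$ and $w$ adapted,
\begin{equation}\label{copy}
d_Q(S_wx)=r_wd_Q(x),\qquad\Pi_Q(S_wx)\supset S_w\Pi_Q(x).
\end{equation}
We say that \emph{$\mu_Q$ concentrates} if, for some feasible set and
some $r_0>0$,
$$
\limsup_{\tau\da0}\frac1\tau\,\mu_Q(\{x\in U_Q:\ |d_Q(x)-r_0|<\tau\})=\infty .
$$
This is certainly the case if $U_Q$ contains a $Q$-vertex.

\begin{lemma}\label{lemma conc}
If $\mu_Q$ concentrates, then $Q\notin\cZ^*(F)$.
\end{lemma}

\begin{proof}
Let $B_\tau:=\{x\in U_Q:|d_Q(x)-r_0|<\tau\}$, with $\tau<r_0$. For the
words counted in \eqref{count}, the sets $S_wB_\tau\subset S_wO$ are
disjoint, and $\mu_Q(S_wB_\tau)\geq s_n^d\mu_Q(B_\tau)$ by
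\eqref{copy}. Therefore
$$
c\,\mu_Q(B_\tau)\leq s_n^{D-d}\mu_Q(\{(r_0-\tau)s_n<d_Q\leq(r_0+\tau)s_n\}).
$$
Suppose that $Q\in\cZ^*(F)$, and let $\ell$ be the limit in
Theorem~\ref{teo MA}. The right side tends to
$\ell\,((r_0+\tau)^{d-D}-(r_0-\tau)^{d-D})$. So $\mu_Q(B_\tau)/\tau$
stays bounded as $\tau\da0$, a contradiction.
\end{proof}

To find points of concentration we magnify $F$ around a suitable point.

\begin{lemma}\label{lemma T}
Let $O$ be strong. Assume that $D>d-1$, or that $G$ is finite and $F$
affinely spans $\R^d$. Then there is an adapted word $w$ such that
$T:=\bigcup_{j\geq0}S_w^{-j}F$ is closed, $\conv T=\R^d$, the open sets
$S_w^{-j}O$ increase to $\R^d$, and
\begin{equation}\label{Tloc}
T\cap S_w^{-j}O=S_w^{-j}(F\cap O)\qquad\text{for all }j\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
First, $F$ meets $\inte\conv F$. This is clear if $D>d-1$. In the other
case, the fixed points of the adapted words are dense in $F$, so we can
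choose $d+1$ homotheties of the system with affinely independent fixed
points. The fixed point of their composition lies in $F$, and it is a
convex combination of these $d+1$ points with positive weights.

Choose words $v,v'$ with $S_vF\subset\inte\conv F$ and
$S_{v'}F\subset O$, and let $w$ be an adapted power of $vv'$. The fixed
point of $S_w$ lies in $O\cap\inte\conv F$. So both $S_w^{-j}O$ and
$S_w^{-j}\conv F$ increase to $\R^d$. Formula \eqref{Tloc} follows from
\eqref{local}, and it shows that $T$ is closed.
\end{proof}

For any $x\notin T$ and all large $j$, formula \eqref{Tloc} shows that
$S_w^jx\in U_Q$, and that $S_w^j$ maps the nearest points of $x$ in $T$
onto the nearest points of $S_w^jx$ in $F$. The next lemma does not
involve self-similarity.

\begin{lemma}\label{lemma vertex}
Let $T\subset\R^d$ be a closed set with $\conv T=\R^d$ which contains
no nonconstant rectifiable path. Then $T$ has a $Q$-vertex for almost
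every $Q\in\cQ$.
\end{lemma}

\begin{proof}
We use the following property of a convex function $V$ on an open
convex subset of $\R^N$, and of a direction $e$.
\begin{quote}
On almost every line parallel to $e$, the gradient $\nabla V$ has
locally finite essential variation, and $V$ is differentiable at every
point at which its derivative along $e$ exists.
\end{quote}
Such lines will be called \emph{good} for $V$. The first assertion is
the slicing theorem \cite[Theorem 3.103]{AFP} for
$\nabla V\in BV_{\rm loc}$. For the second, recall that the blow-up of
$V$ at a point is the support function of the subdifferential. So the
points of nondifferentiability of $V$ are the approximate discontinuity
points of $\nabla V$, and at an approximate jump point the jump is a
nonzero multiple of the normal. By \cite[Theorem 3.78]{AFP} the
discontinuity set is countably $\h^{N-1}$-rectifiable, and
$\h^{N-1}$-almost all its points are jump points. By the area formula,
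the points where the normal is orthogonal to $e$ have a null projection
along $e$. This proves the property.

Let $\varphi(\xi,Q):=\max_{a\in T}(\langle\xi,a\rangle-|a|_Q^2/2)$, and
let $\Pi(\xi,Q)$ be the set of maximizers, that is, of $Q$-nearest
points of $Q^{-1}\xi$ in $T$. The function $\varphi$ is jointly convex.
It is superlinear in $\xi$, locally uniformly in $Q$, because
$\conv T=\R^d$.

Fix $0\leq k\leq d$ and split vectors as
$a=(a',a'')\in\R^k\times\R^{d-k}$. For $y\in\R^k$ and
$\theta=(\xi'',Q)$ put
$$
V_y(\theta):=\min_{\xi'\in\R^k}\big(\varphi(\xi',\xi'',Q)-\langle\xi',y\rangle\big).
$$
This is a convex function of $\theta$. A vector $\xi'$ is a minimizer
if and only if $y\in\conv\Pi'$, where $\Pi=\Pi(\xi',\xi'',Q)$ and
$\Pi'$ is its projection on $\R^k$. In that case the subdifferential of
$V_y$ at $\theta$ consists of the vectors
\begin{equation}\label{subdiff}
\int\big(a'',-\tfrac12a\otimes a\big)\,\pi(\dd a),\qquad
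\pi\text{ a probability on }\Pi\text{ with }\int a'\,\pi(\dd a)=y .
\end{equation}

Let $E_k$ be the set of $(y,\theta)$ such that $y\in\inte\conv\Pi'$ for
some $\xi'$. This $\xi'$ is then the only minimizer. The set $E_k$ is
$\sigma$-compact by the upper semicontinuity of $\Pi$, and it is open
in the variable $y$. We prove by induction on $k$ that, for almost
every $Q$, the section of $E_k$ at $Q$ has positive measure in $\R^d$.
For $k=0$ the section is all of $\R^d$, and the case $k=d$ gives the
lemma. Let $k<d$.

\emph{Step 1. If $(y,\theta)\in E_k$ and $V_y$ is differentiable at
$\theta$, then $\Pi$ has exactly $k+1$ points.}
Let $\sigma$ be a finitely supported signed measure on $\Pi$ which
annihilates the affine functions of $a'$. Since $y$ is an interior
point, some $\pi$ as in \eqref{subdiff} charges every point of the
support of $\sigma$. Then $\pi\pm\eps\sigma$ are admissible too, for
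small $\eps$. By differentiability, $\sigma$ annihilates all
polynomials of degree at most two.

Thus every such polynomial agrees on $\Pi$ with an affine function of
$a'$. The restrictions to $\Pi$ of the affine functions of $a'$
therefore form an algebra of dimension $k+1$ which contains the
constants and separates points. Hence $\card\Pi=k+1$.

\emph{Step 2. Nearby parameters.}
Let $(y,\theta_0)$ be as in Step 1, and take small disjoint balls
$B_0,\dots,B_k$ centered at the points of $\Pi$. For $\theta$ near
$\theta_0$, the minimizers are near the minimizer for $\theta_0$, so
$\Pi\subset\bigcup_iB_i$. Since $y\in\conv\Pi'$, the set $\Pi$ meets
every $B_i$. Consequently $\conv\Pi'$ contains a fixed open
neighborhood of $y$, and $(y,\theta)\in E_k$. Choose affinely
independent rational points $y_0,\dots,y_k$ in this neighborhood.

Suppose that $V_y$ is differentiable at two such parameters $\theta$
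and $\tilde\theta$. By Step 1 the corresponding sets are
$\{a_0,\dots,a_k\}$ and $\{\tilde a_0,\dots,\tilde a_k\}$, with
$a_i,\tilde a_i\in B_i$. By \eqref{subdiff} the functions $V_{y_j}$ are
differentiable at both parameters. We claim that
\begin{equation}\label{lip}
|a_i-\tilde a_i|\leq C\sum_{j=0}^k|\nabla V_{y_j}(\theta)-\nabla V_{y_j}(\tilde\theta)| .
\end{equation}
For a polynomial $q$ of degree at most two, let $Pq$ and $\tilde Pq$ be
the affine functions of $a'$ which interpolate $q$ on the two sets. By
\eqref{subdiff}, $Pq(y_j)-\tilde Pq(y_j)$ is a linear function of
$\nabla V_{y_j}(\theta)-\nabla V_{y_j}(\tilde\theta)$. So the right
side of \eqref{lip} bounds the coefficients of $Pq-\tilde Pq$ when
those of $q$ are bounded.

Take $q(a)=\beta_i(a')\langle a-a_i,e\rangle$, where $e$ is a unit
vector and $\beta_i$ is the $i$th barycentric coordinate relative to
$a_0',\dots,a_k'$. Then $Pq=0$, whereas
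$\tilde Pq(\tilde a_i')=\beta_i(\tilde a_i')\langle\tilde a_i-a_i,e\rangle$.
If the balls are small, $\beta_i(\tilde a_i')\geq1/2$, and \eqref{lip}
follows.

\emph{Step 3. A corner on almost every line.}
Fix $y$, and let $\theta(t)$, $t\in\R$, be a line along which only
$\xi_{k+1}=t$ varies. Assume that it is good for $V_y$ and for all
$V_{\tilde y}$ with $\tilde y$ rational, and that
$\Lambda:=\{t:(y,\theta(t))\in E_k\}$ is nonempty. We claim that
$t\mapsto V_y(\theta(t))$ has a corner at some point of $\Lambda$.

Otherwise $V_y$ is differentiable at $\theta(t)$ for all $t\in\Lambda$.
By Steps 1 and 2, $\Lambda$ is open, and locally
$\Pi=\{a_0(t),\dots,a_k(t)\}$. The paths $a_i(t)$ are continuous by
upper semicontinuity. So are the gradients
$\nabla V_{y_j}(\theta(t))$, which therefore have locally finite
variation. By \eqref{lip} the paths $a_i(t)\in T$ are rectifiable, and
hence locally constant.

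Fix one of these sets $\Pi_0$, and let $\Lambda_0$ be the set of $t$
such that $\Pi_0\subset\Pi(\xi',\theta(t))$ for some $\xi'$. The
function $\langle\xi,a\rangle-|a|_Q^2/2$ is then constant on $\Pi_0$,
which determines $\xi'$ as an affine function of $t$. It follows that
$\Lambda_0$ is closed. It is contained in $\Lambda$, and it is open by
what we have just proved. Thus $\Lambda_0=\R$.

We have found a nonconstant affine map $t\mapsto\xi(t)$ and a point
$a_0$ with $a_0\in\Pi(\xi(t),Q)$ for all $t\in\R$. Letting
$t\to\pm\infty$, we get $\langle\xi(1)-\xi(0),a-a_0\rangle=0$ for all
$a\in T$. This contradicts $\conv T=\R^d$, and the claim is proved.

\emph{Step 4. The induction step.}
At the corner, project $\conv\Pi$ on $\R^{k+1}$. By \eqref{subdiff},
the fiber of this convex set over $y$ is a nondegenerate segment. Since
$y\in\inte\conv\Pi'$, the inner points of the segment are interior
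points of the set.

Let $\hat E_k$ and $\hat E_{k+1}$ be the $\sigma$-compact sets obtained
from $E_k$ and $E_{k+1}$ by forgetting the $(k+1)$th coordinate. We
have shown that the section of $\hat E_k\setminus\hat E_{k+1}$ at each
$y\in\R^k$ is null. By Fubini's theorem and the induction hypothesis,
the section of $\hat E_{k+1}$ at almost every $Q$ has positive measure.
The same then holds for $E_{k+1}$, which is open in the forgotten
coordinate.
\end{proof}

In the plane a direct argument works for each single $Q$, and it allows
segments.

\begin{lemma}\label{lemma plane}
If {\rm(A2)} holds, then $\mu_Q$ concentrates.
\end{lemma}

\begin{proof}
In this proof distances, angles, gradients and discs refer to
$|\cdot|_Q$. Put $\omega(x):=\diam\Pi_Q(x)$. The multivalued map
$x\mapsto\conv\Pi_Q(x)$ is monotone, so the map $x+y\mapsto x$, where
$y\in\conv\Pi_Q(x)$, is well defined and $1$-Lipschitz. Its fiber over
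$x$ contains a segment of length $\omega(x)$. Eilenberg's inequality
\cite[2.10.25]{Fed} gives, with some $c_1>0$,
\begin{equation}\label{eil}
\mu_Q(\Gamma)\geq c_1\,\h^1(\Gamma)\inf_\Gamma\omega\qquad\text{for every compact arc }\Gamma .
\end{equation}

Let $O$ be strong, and let $z\in F\cap O$ be the fixed point of an
adapted word $v$. Take a closed disc $B$ centered at $z$, so small that
$U_Q\cup F$ contains a neighborhood of $B$. A point with three nearest
points is a vertex, so we may assume that $B$ contains no such point.

Let $x\in B$ have two nearest points $a$ and $b$. Near $x$ we have
$d_Q=\min(f_a,f_b)$, where $f_a$ and $f_b$ are the distances from small
closed neighborhoods of $a$ and $b$ in $F$. Their gradients tend, at
$x$, to $n_a=(x-a)/d_Q(x)$ and $n_b=(x-b)/d_Q(x)$, so both functions
are strictly differentiable at $x$. Hence, near $x$, the set
$\Gamma_x:=\{f_a=f_b\}$ is a Lipschitz arc whose chord directions tend
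to $(n_a-n_b)^\perp$ at $x$. As $x'\to x$, the width $\omega(x')$ tends
to $\omega(x)$ on $\Gamma_x$, and to $0$ off $\Gamma_x$.

Call $x$ \emph{critical} if $n_a+n_b=0$. In that case
$d_Q(x')-d_Q(x)=o(|x'-x|)$ along $\Gamma_x$, and \eqref{eil} shows that
$\mu_Q$ concentrates. It remains to find a critical point in $B$.

\emph{The case $D<1$.} The set $F$ is perfect and totally disconnected.
Choose a small relatively clopen set $F_1\ni z$ which omits some point
of $F$ very close to $z$. Let $a\in F_1$ and $b\in F\setminus F_1$
realize the distance between these two sets. Any other point of the
closed disc with diameter $[a,b]$ is at distance less than $|a-b|_Q$
from both $a$ and $b$, so it is not in $F$. The midpoint of $[a,b]$ is
thus a critical point in $B$.

\emph{The case $D>1$.} Suppose that $B$ contains no critical point.
Then $d_Q$ is strictly increasing along each arc $\Gamma_x$, in the
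direction $n_a+n_b$. We claim that $\omega$ is nondecreasing in the
same direction, as long as the arc is in $B$ (compare \cite{Li}).

Let $x_1,x_2\in\Gamma_x\cap B$ be close to $x$, with
$d_Q(x_1)<d_Q(x_2)$, and let $a_i,b_i$ be the nearest points of $x_i$
close to $a,b$. Let $x_2-x_1$ point upwards. The four points lie below
both centers, with $a_i$ and $b_i$ on opposite sides of the line
through the centers. Both open discs with center $x_i$ and radius
$d_Q(x_i)$ miss $F$. Therefore $a_1,b_1$ lie on or below the radical
axis of the two circles, and $a_2,b_2$ lie on or above it. This axis
cuts both circles in a common chord below the centers. Comparing the
angles subtended at the centers, we see that the length of this chord
is at least $|a_1-b_1|_Q$ and at most $|a_2-b_2|_Q$. The claim follows.

Fix $\eta>0$. The set $M_\eta:=B\cap\{\omega\geq\eta\}$ is compact.
Near each of its points $x$ it is contained in $\Gamma_x$, and it
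contains the forward part of $\Gamma_x\cap B$. So from every point of
$M_\eta$ there starts an arc in $M_\eta$, parametrized by the value of
$d_Q$. By compactness and the local description, the arc can be
continued until it reaches $\partial B$. For two such arcs, the set of
common parameters at which they coincide is open and closed. Arcs
starting at distinct points with the same value of $d_Q$ are therefore
disjoint.

The set $T$ of Lemma~\ref{lemma T} has measure zero, so it is not
convex. By Motzkin's theorem some point has more than one nearest point
in $T$. This gives $x_0\in U_Q$ with $\omega(x_0)>0$. Fix $j$ so large
that all the points $S_v^jS_wx_0$ lie in the disc concentric with $B$
and of half its radius, and let $w$ run over the words in
\eqref{count}. By \eqref{copy} we obtain at least $cs_n^{-D}$ distinct
points with the same value of $d_Q$ and with
$\omega\geq r_v^js_n\omega(x_0)$. The arcs starting at these points are
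disjoint, and their lengths are bounded below. By \eqref{eil},
$\mu_Q(B)\geq c_2s_n^{1-D}$ with $c_2>0$ independent of $n$. This is
impossible, because $D>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{teo G}, $F$ satisfies \eqref{upper}, and
$\mathcal E(F)$ is the preimage of $\cZ(F)$ under the submersion
$A\mapsto A^TA$. In particular it is closed. For i) it suffices to show
that almost no $Q$ belongs to $\cZ^*(F)$, and for ii) that
$\Id\notin\cZ^*(F)$. By Lemma~\ref{lemma conc} we have to show that
$\mu_Q$ concentrates, for almost every $Q$ and for $Q=\Id$
respectively.

Under (A4), $U_{\Id}$ contains a vertex. Under (A2) we apply
Lemma~\ref{lemma plane}.

Assume (A3), let $H\subset O$ be the component, and fix any $Q$. Then
$H\subset U_Q$. On $H$ the function $d_Q$ is the minimum of finitely
many convex $C^1$ functions, the distances from the polytopes. Consider
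the compact set of its maximizers in $H$, and let $x$ be an extreme
point of the convex hull of this set. Suppose that $\Pi_Q(x)$ lies in a
hyperplane, with $Q$-normal $e$. Then all the functions attaining the
minimum at $x$ have the same derivative along $e$, and this derivative
is zero by maximality. By convexity $x\pm te$ are maximizers for small
$t$, contrary to the choice of $x$. Hence $x$ is a $Q$-vertex.

Finally assume (A1), with $G$ finite, and let $O$ be strong. The system
leaves the affine hull $V$ of $F$ invariant, and it satisfies the OSC
there with the set $O\cap V$. By (A1), $F$ has no interior in $V$, so
$D<\dim V$. By Remark~\ref{rem ambient} we may suppose that $V=\R^d$.

We claim that $F$ contains no nonconstant rectifiable path. Otherwise,
let $z$ be a point at which a Lipschitz parametrization of the path has
nonzero derivative. Consider the boundedly many sets $S_wF$,
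$w\in\mathcal W(s)$, which meet the ball of radius $s$ around $z$, and
magnify them by $1/s$ around $z$. Along a sequence $s\to0$ they
converge to finitely many similar copies of $F$, whose union contains a
segment. By Baire's theorem one of these copies contains a segment,
contrary to (A1).

By \eqref{Tloc}, the set $T$ of Lemma~\ref{lemma T} contains no
nonconstant rectifiable path either. By Lemma~\ref{lemma vertex} it has
a $Q$-vertex $x$ for almost every $Q$. For large $j$, the point
$S_w^jx$ is a $Q$-vertex of $F$ in $U_Q$.
\end{proof}

Linear images of a system of homotheties are again systems of
homotheties. For these systems the theorem gives the conjecture itself
for almost all parameters.

\begin{corollary}[Systems of homotheties]\label{cor homot}
Fix ratios $r_1,\dots,r_m$ with $D<d$. For
$t=(t_1,\dots,t_m)\in(\R^d)^m$ let $F_t$ be the attractor of the maps
$x\mapsto r_ix+t_i$. Let $\mathcal P$ be the set of $t$ for which the
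OSC and one of {\rm(A1)}, {\rm(A2)} hold. Then, for almost every
$t\in\mathcal P$, the set $F_t$ is Minkowski measurable if and only if
the ratios are nonlattice.
\end{corollary}

\begin{proof}
The nonlattice case is Theorem~\ref{teo G}. In the lattice case let
$\mathcal B$ be the set of $t\in\mathcal P$ for which $F_t$ is
Minkowski measurable. This is a Borel set. Indeed, $F_t$ is continuous
in $t$; the OSC means that the Hausdorff content $\h^D_\infty(F_t)$, an
upper semicontinuous function, is positive; and containing a segment
and having a Minkowski content are Borel conditions.

Writing $At=(At_1,\dots,At_m)$, we have $AF_t=F_{At}$ and
$A\mathcal P=\mathcal P$. By Theorem~\ref{main}, the set
$\{A:At\in\mathcal B\}$ is null for every $t$. By Fubini's theorem,
$A^{-1}\mathcal B$ is null for almost every $A$. Hence $\mathcal B$ is
null.
\end{proof}

The set $\mathcal P$ contains the open set of strongly separated
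parameters. This open set is nonempty, for instance, for $2^d$ maps
with a common ratio less than $1/2$, and such systems realize every
$D\in(0,d)$.

\begin{corollary}[Planar sets]
Every planar lattice self-similar set with the OSC and noninteger
dimension fails to be Minkowski measurable after almost every
sufficiently small linear deformation.
\end{corollary}

\begin{example}
The von Koch curve satisfies (A2). The product $C^d$ of middle-third
Cantor sets satisfies (A1) for every $d$. In both cases $G$ is finite,
so the linear images which are not Minkowski measurable correspond to
an open set of matrices of full measure.

For the Menger sponge take $O=(0,1)^3$. The center of the cube has
twelve nearest points, at distance $\sqrt2/6$, namely the midpoints of
the edges of the central subcube. Thus (A4) holds, and part ii)
applies.
\end{example}

\section{On the mean density and its estimation}\label{sec bool}

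Let $F$ be any self-similar set with the OSC and $D<d$. Let $\{x_i\}$
be a Poisson process in $\R^d$ with continuous intensity $f$, and let
$\Theta:=\bigcup_i(x_i+F)$ be the Boolean model with typical grain $F$.
The next result is the counterpart of the deterministic grain case in
\cite{V07}, and its proof follows the same scheme.

\begin{proposition}\label{prop bool}
The Boolean model $\Theta$ has mean density
$\lambda_\Theta(x)=\int_Ff(x-y)\,\h^D(\dd y)$, and
\begin{equation}\label{ratio}
\lim_{r\da0}\frac{\pr(x\in\Theta_{\oplus r})}{\h^d(F_{\oplus r})}=\frac{\lambda_\Theta(x)}{\h^D(F)}
\qquad\text{for all }x\in\R^d .
\end{equation}
Consequently, at a point where $\lambda_\Theta(x)>0$, formula
\eqref{formula} holds if and only if $F$ is Minkowski measurable and
$b=\mathcal M^D(F)/\h^D(F)$.
\end{proposition}

\begin{proof}
We have $\int\h^D(F\cap(F+y))\,\dd y=\h^D(F)\h^d(F)=0$. So distinct
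grains almost surely overlap in $\h^D$-null sets, and Campbell's
formula gives $\lambda_\Theta$.

By Theorem~\ref{teo G},
$\h^d((S_wF)_{\oplus r})/\h^d(F_{\oplus r})\to r_w^D$ for every word
$w$. Let $g$ be continuous and nonnegative near $F$. Covering $F$ by
the pieces of generation $n$, we get
$$
\limsup_{r\da0}\frac1{\h^d(F_{\oplus r})}\int_{F_{\oplus r}}g\,\dd y\leq\sum_{w\in\{1,\dots,m\}^n}r_w^D\max_{S_wF}g .
$$
As $n\to\infty$, the right side tends to $\int_Fg\,\dd\h^D/\h^D(F)$.
The same bound for a large constant minus $g$ shows that the averages
on the left converge to this value. Now \eqref{ratio} follows from
$$
\pr(x\in\Theta_{\oplus r})=1-\exp\Big(-\int_{F_{\oplus r}}f(x-y)\,\dd y\Big).
$$
The last assertion is immediate from \eqref{ratio}.
\end{proof}

Given independent copies $\Theta_1,\Theta_2,\dots$ of $\Theta$, the
estimator of \cite{V07} takes the form
$$
\widehat\lambda^N_\Theta(x):=\frac{\card\{i\leq N:\ x\in(\Theta_i)_{\oplus R_N}\}}{N\,b\,R_N^{d-D}} .
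$$
The widths are \emph{admissible} if $R_N\to0$ and
$NR_N^{d-D}\to\infty$.

\begin{corollary}
In the setting of Corollary~\ref{cor homot}, the following holds for
almost every $t\in\mathcal P$, with typical grain $F_t$, and for all
$f$ and $x$ with $\lambda_\Theta(x)>0$. There is a constant $b$ such
that $\widehat\lambda^N_\Theta(x)\to\lambda_\Theta(x)$ in probability
for all admissible widths if and only if the ratios are nonlattice.
\end{corollary}

\begin{proof}
By \eqref{ratio} and Theorem~\ref{teo G}, the variance of the estimator
is at most $C/(NR_N^{d-D})$. So consistency is equivalent to
\eqref{formula} along the sequence $R_N$. Any sequence of radii tending
to zero becomes admissible if its terms are repeated often enough. The
assertion follows from Proposition~\ref{prop bool} and
Corollary~\ref{cor homot}.
\end{proof}

By \eqref{ratio}, consistency is restored for every self-similar grain
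if $bR_N^{d-D}$ is replaced by $\h^d(F_{\oplus R_N})/\h^D(F)$. For
almost every lattice grain as above, no constant multiple of a power of
$R_N$ can take the place of this normalization for all admissible
widths.

We close with the limits of the method. It needs a set of metrics of
positive measure, so for $d\geq2$ it does not show that $\mathcal E(F)$
is empty. For $d\geq3$, a set which contains segments or has an
infinite rotation group is covered only through (A3), (A4) or a direct
verification that $\mu_Q$ concentrates. We do not know whether
$\mu_{\Id}$ concentrates for every lattice self-similar set of
noninteger dimension. By Lemma~\ref{lemma conc}, this would extend
Theorem~\ref{main}\,ii) to all such sets.

\begin{thebibliography}{99}

\bibitem{ACV} L.~Ambrosio, V.~Capasso, E.~Villa, On the approximation
of mean densities of random closed sets, \emph{Bernoulli} 15 (2009),
1222--1242.

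\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of
Bounded Variation and Free Discontinuity Problems}, Oxford University
Press, 2000.

\bibitem{C} S.~Chatterjee, An error bound in the Sudakov--Fernique
inequality, arXiv:math/0510424.

\bibitem{DKORU} A.~Deniz, \c S.~Ko\c cak, Y.~\"Ozdemir, A.~Ratiu,
A.~E.~\"Ureyen, On the Minkowski measurability of self-similar fractals
in $\R^d$, \emph{Turkish J. Math.} 37 (2013), 830--846.

\bibitem{E} H.~Edelsbrunner, Deformable smooth surface design,
\emph{Discrete Comput. Geom.} 21 (1999), 87--115.

\bibitem{F} K.~J.~Falconer, On the Minkowski measurability of fractals,
\emph{Proc. Amer. Math. Soc.} 123 (1995), 1115--1124.

\bibitem{Fed} H.~Federer, \emph{Geometric Measure Theory}, Springer,
1969.

\bibitem{Fe} W.~Feller, \emph{An Introduction to Probability Theory and
Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{FL1} U.~Freiberg, J.~Lippold, A family of non Minkowski
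measurable fractals in $\R^2$, arXiv:2506.02640.

\bibitem{FL2} U.~Freiberg, J.~Lippold, The regular $n$-flake dust in
$\R^2$ is not Minkowski measurable, arXiv:2607.00690.

\bibitem{Fr} F.~Fry\v s, Anisotropic Minkowski content for countably
$\h^k$-rectifiable sets, arXiv:2601.22681.

\bibitem{G} D.~Gatzouras, Lacunarity of self-similar and stochastically
self-similar sets, \emph{Trans. Amer. Math. Soc.} 352 (2000),
1953--1983.

\bibitem{Gu} C.~E.~Guti\'errez, \emph{The Monge--Amp\`ere Equation},
Birkh\"auser, 2001.

\bibitem{Hu} J.~E.~Hutchinson, Fractals and self-similarity,
\emph{Indiana Univ. Math. J.} 30 (1981), 713--747.

\bibitem{KR} M.~Kiderlen, J.~Rataj, On the (outer) Minkowski content
with lower-dimensional structuring element, arXiv:2504.03339.

\bibitem{KPW} S.~Kombrink, E.~P.~J.~Pearse, S.~Winter, Lattice-type
self-similar sets with pluriphase generators fail to be Minkowski
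measurable, \emph{Math. Z.} 283 (2016); arXiv:1501.03764.

\bibitem{KW} S.~Kombrink, S.~Winter, Lattice self-similar sets on the
real line are not Minkowski measurable, \emph{Ergodic Theory Dynam.
Systems} 40 (2020); arXiv:1801.08595.

\bibitem{L} M.~L.~Lapidus, Vibrations of fractal drums, the Riemann
hypothesis, waves in fractal media, and the Weyl--Berry conjecture, in
\emph{Ordinary and Partial Differential Equations IV}, Pitman Res.
Notes Math. 289, Longman, 1993, 126--209.

\bibitem{LPW} M.~L.~Lapidus, E.~P.~J.~Pearse, S.~Winter, Minkowski
measurability results for self-similar tilings and fractals with
monophase generators, arXiv:1104.1641.

\bibitem{Li} A.~Lieutier, Any open bounded subset of $\R^n$ has the
same homotopy type as its medial axis, \emph{Computer-Aided Design} 36
(2004), 1029--1046.

\bibitem{S} A.~Schief, Separation properties for self-similar sets,
\emph{Proc. Amer. Math. Soc.} 122 (1994), 111--115.

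\bibitem{V07} E.~Villa, Mean density of inhomogeneous Boolean models
with lower dimensional typical grain, arXiv:0711.4202.

\bibitem{V14} E.~Villa, On the local approximation of mean densities of
random closed sets, \emph{Bernoulli} 20 (2014), 1--27.

\bibitem{Vi} R.~A.~Vitale, The Wills functional and Gaussian processes,
\emph{Ann. Probab.} 24 (1996), 2172--2178.

\end{thebibliography}

\end{document}
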